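\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counting complex algebraic numbers]{An elementary count of complex algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(Q;\Omega)$ count the algebraic numbers of degree $\le n$ and naive height $\le Q$ in a region $\Omega\subset\CC\setminus\R$ with algebraic boundary. G\"otze, Kaliada and Zaporozhets proved that
\[
\Psi(Q;\Omega)=\frac{Q^{n+1}}{2\zeta(n+1)}\int_\Omega\psi(z)\,\nu(dz)+O(Q^n)
\]
with an explicit density $\psi$. We give a short self-contained proof that uses only undergraduate algebra and calculus. It also shows that the constant in the error term is at most linear in the degree of the boundary.
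\end{abstract}

\maketitle

\section{Introduction}

In 1985 Mahler asked how the algebraic numbers of a given degree are distributed when they are ordered by height. Koleda~\cite{K17} found the limit density on the real line. The non-real case was settled by G\"otze, Kaliada and Zaporozhets~\cite{GKZ17}: a region $\Omega\subset\CC\setminus\R$ bounded by finitely many algebraic curves contains
\begin{equation}\label{eq-intro}
\frac{Q^{n+1}}{2\zeta(n+1)}\int_\Omega\psi(z)\,\nu(dz)+O(Q^n)
\end{equation}
algebraic numbers of degree at most $n$ and height at most $Q$. Here $\zeta$ is the Riemann zeta function, $\nu$ is planar Lebesgue measure, and $\psi$ is written out in~\eqref{eq-psi} below.

The proof in~\cite{GKZ17} sorts polynomials into the sets $A_k$ of those with exactly $k$ roots in $\Omega$, and counts the primitive lattice points of each set by M\"obius inversion. It relies on three outside results: van der Waerden's bound for the number of reducible polynomials~\cite{vdW36}, Davenport's lattice point theorem~\cite{D51}, and Zaporozhets' formula for the density of complex zeros of a random polynomial~\cite{Z04}. It also uses, without proof, that the sets $A_k$ have algebraic boundaries. A later paper~\cite{GKZ20} treats tuples of conjugates and more general heights. It derives the formula for random polynomials, proves that the boundaries of the sets $A_k$ have Lipschitz parametrizations when $\partial\Omega$ does, and applies a counting theorem of Widmer~\cite{W10}. The bound for reducible polynomials is again quoted.

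\bigskip

This note gives a proof of~\eqref{eq-intro} that calls on none of these results. We still compare a count of polynomials with an integral. However, we work with a single function, the number $N(p)$ of roots of $p$ in $\Omega$, and we sum it over \emph{all} integral polynomials of bounded height. The main observation is that $N$ is locally constant off the zero set of one explicit polynomial. The geometry of the sets $A_k$ is then irrelevant: the sum is close to the integral because a polynomial in one variable has no more zeros than its degree. The assumption that the roots are non-real shortens the remaining steps. It reduces the contribution of reducible polynomials to $O(Q)$ terms of size $O(Q^{n-1})$, and it exhibits the integrand of $\psi$ as a $2\times2$ Jacobian.

\bigskip

Several ingredients have precedents. Comparing a sum with an integral by induction on the dimension is the idea behind Davenport's theorem~\cite{D51}. Polynomials in the coefficients that vanish when a root reaches the boundary of a region are known in control theory as guardian maps~\cite{STA90}. The discriminant plays this part when polynomials are counted by their number of real roots, see~\cite{BHP17}. Counting factorizations by the heights of the factors is the usual approach to reducible polynomials, see~\cite{Ku09} and~\cite{K17}; we need only an easy case of it. Finally, our change of variables is the case of one complex zero of the argument in~\cite[Section~4]{GKZ16}, with the probability and the Vandermonde matrices removed.

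\section{Main result}

Fix an integer $n\ge2$. The height of a real polynomial $p(x)=a_0+a_1x+\dots+a_nx^n$ is $H(p)=\max_i|a_i|$. We normalize the minimal polynomial of an algebraic number $\alpha$ to have coprime integer coefficients and a positive leading coefficient. Its degree and height are called the degree and height of $\alpha$.

For $\Omega\subset\CC$ and real $Q>0$, let $\Psi(Q;\Omega)$ count the algebraic numbers $\alpha\in\Omega$ with $\deg\alpha\le n$ and $H(\alpha)\le Q$. In particular, $\Psi(Q;\Omega)=0$ for $Q<1$.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\CC\setminus\R$ and $m\ge1$. Suppose that $F(\Re z,\Im z)=0$ on $\partial\Omega$ for some non-zero real polynomial $F$ of degree at most $m$. Then for all $Q>0$,
\begin{equation}\label{eq-main}
\left|\Psi(Q;\Omega)-\frac{Q^{n+1}}{2\zeta(n+1)}\int_\Omega\psi(z)\,\nu(dz)\right|\le C_n\,m\,Q^n,
\end{equation}
where $C_n$ depends only on $n$,
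\begin{equation}\label{eq-psi}
\psi(z)=\frac{1}{|\Im z|}\int_{D_z}\left|\sum_{k=1}^{n-1}t_k\left((k+1)z^{k}-\frac{\Im z^{k+1}}{\Im z}\right)\right|^2dt_1\dots dt_{n-1},
\end{equation}
and $D_z$ is the set of all $t\in[-1,1]^{n-1}$ such that
\[
\left|z\sum_{k=1}^{n-1}t_k\left(z^{k}-\frac{\Im z^{k+1}}{\Im z}\right)\right|\le1,
\qquad
\left|\frac{1}{\Im z}\sum_{k=1}^{n-1}t_k\Im z^{k+1}\right|\le1.
\]
\end{theorem}

If $\partial\Omega$ is made up of finitely many algebraic curves, take for $F$ the product of their equations. This gives Theorem~2.1 of~\cite{GKZ17}, including the assertion that the constant depends only on $n$, the number of the curves and their maximal degree. The set $\Omega$ may be unbounded, and its boundary may meet the real axis.

Before giving the proof in Section~\ref{sec-proof}, we show in the simplest case where $\psi$ comes from.

\medskip

{\bf Example.} Let $n=2$. The real polynomials of degree at most $2$ that vanish at a non-real point $z$ are $t(x-z)(x-\bar z)$, $t\in\R$. Thus $(a_0,a_1)=(t|z|^2,-2t\Re z)$, and the Jacobian of this pair with respect to $(\Re z,\Im z)$ is $4t^2\Im z$. Integrating its absolute value over those $t$ for which the height is at most $1$, we recover the quadratic density found in~\cite{GKZ17}:
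\[
\psi(z)=\frac{8\,|\Im z|}{3\max(1,\,|z|^2,\,2|\Re z|)^3}.
\]

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We identify a real polynomial $p$ of degree at most $n$ with its coefficient vector $(a_0,\dots,a_n)\in\R^{n+1}$. Let $N(p)$ be the number of distinct roots of $p$ in $\Omega$, with $N(0)=0$. Then $0\le N\le n$, and $N(\lambda p)=N(p)$ for real $\lambda\ne0$. Put
\[
S(Q)=\sum_{p\in\Z^{n+1},\ H(p)\le Q}N(p).
\]
Implied constants depend only on $n$, except in Lemma~\ref{lem-sum}, where they depend only on $d$. We evaluate $S(Q)$ in two ways, beginning with the arithmetic one.

\begin{lemma}\label{lem-pairs}
For $Q\ge1$,
\[
S(Q)=2\sum_{j=1}^\infty\Psi(Q/j;\Omega)+O(Q^n).
\]
\end{lemma}

\begin{proof}
The sum $S(Q)$ counts the pairs $(\alpha,p)$ with $\alpha\in\Omega$, $p\in\Z^{n+1}\setminus\{0\}$, $H(p)\le Q$ and $p(\alpha)=0$. By Gauss's lemma $p=fg$, where $f$ is the minimal polynomial of $\alpha$ and $g\in\Z[x]$. For each integer $j\ge1$, exactly $2\Psi(Q/j;\Omega)$ pairs have $g=\pm j$.

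In every other pair $\deg g\ge1$, and $\deg f\ge2$ because $\alpha$ is not real. Hence
\[
\deg f\le n-1,\qquad\deg g\le n-2.
\]
Moreover, $H(f)H(g)\le cH(fg)\le cQ$ with $c=c(n)$. This follows by scaling, since $H(fg)$ has a positive minimum on the compact set of pairs of real polynomials of degree at most $n$ and height $1$.

Fix $h=H(f)\le cQ$. There are $O(h^{n-1})$ choices for $f$, since one of its $n$ coefficients is $\pm h$, and then fewer than $n$ choices for $\alpha$. There are $O((Q/h)^{n-1})$ choices for $g$, since its $n-1$ coefficients are bounded by $cQ/h\ge1$. So each of the $O(Q)$ values of $h$ contributes $O(Q^{n-1})$ pairs.
\end{proof}

For the second evaluation we locate the discontinuities of $N$.

\begin{lemma}\label{lem-delta}
There is a non-zero polynomial $\Delta\in\CC[a_0,\dots,a_n]$ of degree $O(m)$ with the following property. If $p\in\R^{n+1}$ and $\Delta(p)\ne0$, then $p$ has $n$ simple roots and $N$ is constant in a neighbourhood of $p$.
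\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be the roots of $p$, let $M=n(n-1)(m+1)$, and put
\[
\Delta(p)=a_n^{M+1}\prod_{k\ne l}(z_k-z_l)\,F\!\left(\frac{z_k+z_l}{2},\frac{z_k-z_l}{2i}\right).
\]
The product, taken over ordered pairs, is a non-zero symmetric polynomial in $z_1,\dots,z_n$ of degree at most $M$. It is therefore a non-zero polynomial of degree at most $M$ in the elementary symmetric functions, which are $\pm a_k/a_n$. Thus $\Delta$ is a non-zero polynomial in $a_0,\dots,a_n$ of degree $M+1$, divisible by $a_n$.

Let $p$ be real with $\Delta(p)\ne0$. Then $p$ has degree $n$ and simple roots. If $z$ is a non-real root, the pair of roots $(z,\bar z)$ gives the factor $F(\Re z,\Im z)$, so $z\notin\partial\Omega$. The roots depend continuously on $p$, so under a small real perturbation of $p$ no non-real root enters or leaves $\Omega$. The real roots are simple, so they stay real and hence outside $\Omega$.
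\end{proof}

This property alone allows us to replace the sum by an integral. Recall that the real zeros of a non-zero polynomial form a closed null set. A function that is locally constant off such a set is therefore Lebesgue measurable.

\begin{lemma}\label{lem-sum}
Let $\Delta$ be a non-zero polynomial in $d$ variables of degree at most $\delta$, where $\delta\ge1$. Let $u:\R^d\to[0,1]$ be locally constant on $\{\Delta\ne0\}$. Then for $Q\ge1$ and $I=[-Q,Q]$,
\[
\sum_{a\in(I\cap\Z)^d}u(a)=\int_{I^d}u(a)\,da+O(\delta Q^{d-1}).
\]
\end{lemma}

\begin{proof}
Let $d=1$. The zeros of $\Delta$ contribute at most $\delta$ to the sum. They cut $I$ into at most $\delta+1$ intervals on which $u$ is constant, and the number of integers in an interval differs from its length by at most $1$. So the error is at most $2\delta+1$.

Let $d\ge2$, and write $a=(b,s)$ with $b\in\R^{d-1}$. The polynomial $\Delta(\cdot,s)$ vanishes identically for at most $\delta$ values of $s$, and these contribute $O(\delta Q^{d-1})$ to the sum. Let $G$ be the set of the remaining integers in $I$. The induction hypothesis, applied to $u(\cdot,s)$ for each $s\in G$, gives
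\[
\sum_{a\in(I\cap\Z)^d}u(a)=\int_{I^{d-1}}\sum_{s\in G}u(b,s)\,db+O(\delta Q^{d-1}).
\]
For almost every $b$ the polynomial $\Delta(b,\cdot)$ is non-zero. Since $G$ omits at most $\delta$ integers of $I$, the case $d=1$ shows that the inner sum is then $\int_Iu(b,s)\,ds+O(\delta)$. It remains to integrate over $b$.
\end{proof}

Apply Lemma~\ref{lem-sum} to $u=N/n$, with $d=n+1$ and $\Delta$ from Lemma~\ref{lem-delta}. As $N$ is invariant under scaling, we get for $Q\ge1$
\begin{equation}\label{eq-S}
S(Q)=VQ^{n+1}+O(mQ^n),\qquad\text{where}\quad V=\int_{[-1,1]^{n+1}}N(p)\,dp.
\end{equation}

We now compare the two evaluations. Put
\[
E(Q)=\Psi(Q;\Omega)-\frac{VQ^{n+1}}{2\zeta(n+1)}.
\]
By Lemma~\ref{lem-pairs} and~\eqref{eq-S}, there is $C=C(n)$ such that for $Q\ge1$
\[
\Bigg|\sum_{j=1}^\infty E(Q/j)\Bigg|=\Bigg|\sum_{j=1}^\infty\Psi(Q/j;\Omega)-\frac{VQ^{n+1}}2\Bigg|\le CmQ^n.
\]
Taking $C\ge n2^n$, we have this also for $0<Q<1$, because then every $\Psi(Q/j;\Omega)$ vanishes and $V\le n2^{n+1}$. A standard absorption argument isolates the term $j=1$. For $X>0$, the supremum $K$ of $|E(Q)|/Q^n$ over $0<Q\le X$ is finite, and
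\[
K\le Cm+K\sum_{j=2}^\infty j^{-n}\le Cm+\tfrac23K,
\]
since $\zeta(n)\le\zeta(2)<5/3$. Hence $K\le3Cm$ for every $X$, that is,
\[
|E(Q)|\le3CmQ^n\qquad\text{for all }Q>0.
\]
Together with the next lemma, this proves~\eqref{eq-main}.

\begin{lemma}\label{lem-vol}
We have $V=\int_\Omega\psi(z)\,\nu(dz)$.
\end{lemma}

\begin{proof}
Let $z\in\CC\setminus\R$ and $t\in\R^{n-1}$. Since $1,z$ is a basis of $\CC$ over $\R$, exactly one real polynomial of the form
\[
p(x)=a_0+a_1x+\sum_{k=1}^{n-1}t_kx^{k+1}
\]
vanishes at $z$. Call it $T(z,t)$. Taking the imaginary part of $p(z)=0$, and then solving for $a_0$, we find
\[
a_1=-\frac1{\Im z}\sum_{k=1}^{n-1}t_k\Im z^{k+1},\qquad
a_0=-z\sum_{k=1}^{n-1}t_k\left(z^k-\frac{\Im z^{k+1}}{\Im z}\right).
\]
Thus $T$ is smooth, the condition $t\in D_z$ says exactly that $H(p)\le1$, and the sum in~\eqref{eq-psi} equals $a_1+\sum_k(k+1)t_kz^k=p'(z)$.

The last $n-1$ coordinates of $T(z,t)$ are $t_1,\dots,t_{n-1}$. So the Jacobian $J$ of $T$ is that of the planar map $z\mapsto(a_0,a_1)$ with $t$ fixed. Differentiating $p(z)=0$ with $t$ fixed gives
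\[
da_0+z\,da_1=-p'(z)\,dz.
\]
As real linear maps of the plane, $(v,w)\mapsto v+zw$ has determinant $\Im z$, and multiplication by $-p'(z)$ has determinant $|p'(z)|^2$. Hence $J=|p'(z)|^2/\Im z$. The set $\Omega$ is measurable, as its boundary is null, and we conclude that
\[
\int_\Omega\psi(z)\,\nu(dz)=\int_W|J|,\qquad W=\{(z,t):z\in\Omega,\ t\in D_z,\ J\ne0\}.
\]

By the inverse function theorem, $W$ splits into countably many measurable pieces $W_l$, each contained in an open set on which $T$ is a diffeomorphism. Changing variables on each piece, we obtain
\[
\int_W|J|=\sum_l\Vol(T(W_l))=\int_{[-1,1]^{n+1}}\#\{(z,t)\in W:T(z,t)=p\}\,dp.
\]
The last integrand is the number of simple roots of $p$ in $\Omega$. By Lemma~\ref{lem-delta} it equals $N(p)$ for almost every $p$, so the integral is $V$.
\end{proof}

\end{document}
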